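\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question1}{Question A}
\newtheorem*{question2}{Question B}
\newtheorem*{main1}{Main Result A}
\newtheorem*{main2}{Main Result B}
\newtheorem*{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Complex symmetric composition operators induced by piecewise smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all complex symmetric composition operators on the Hardy space whose symbols are piecewise smooth. Up to rotation, the symbols that are not linear fractional form exactly two one-parameter families, whose Koenigs domains are a strip and the inside of a parabola.
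\end{abstract}

\maketitle

\section{Introduction}

A conjugation on a complex Hilbert space is a conjugate-linear isometry $J$ with $J^2=I$. A bounded operator $T$ is complex symmetric if $T=JT^*J$ for some conjugation $J$; see \cite{GP} for the general theory.

Every analytic self-map $\varphi$ of the unit disk $D$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(D)$. Garcia and Hammond \cite{GH} noted that constants, the maps $\lambda z$ and involutive automorphisms give complex symmetric operators, and they raised the following problem.

\begin{question1}
For which $\varphi$ is $C_\varphi$ complex symmetric on $H^2(D)$?
\end{question1}

Bourdon and Noor \cite{BN} showed that such a map has a fixed point in $D$. We shall use two further necessary conditions. The first is from \cite{GH}, and the second is due to Narayan, Sievewright and Tjani \cite{NSTj}.

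\begin{proposition}\label{nec}
Let $\varphi$ be nonconstant and let $C_\varphi$ be complex symmetric. Then $\varphi$ is univalent. If $\varphi$ is not an elliptic automorphism, then either $\varphi(0)=0$ or $\varphi$ is a polynomial of degree one.
\end{proposition}

Building on \cite{BN} and on the examples in \cite{NST}, Gao and Zhou \cite{GZ} settled the linear fractional case.

\begin{proposition}\label{lft}
Let $\varphi$ be a nonconstant linear fractional self-map of $D$ other than the identity. Then $C_\varphi$ is complex symmetric if and only if $\varphi$ is an involutive automorphism, or its fixed points are $0$ and a point outside $\overline D$, or its fixed points are $\infty$ and a point of $D$.
\end{proposition}

Their paper ends with a special case of Question A.

\begin{question2}
Can $C_\varphi$ be complex symmetric when $\varphi$ is not linear fractional?
\end{question2}

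Noor and Severiano \cite{NS} later expressed complex symmetry as a condition on the powers of the Koenigs function, and recorded Question A as open beyond the linear fractional case.

Consider the lens maps and their square transforms,
\begin{align*}
L_\lambda(z)&=\tanh(\lambda\artanh z), && -1<\lambda<1,\ \lambda\ne0,\\
\Pi_\lambda(z)&=\tanh^2(\lambda\artanh\sqrt z), && 0<\lambda<1 .
\end{align*}
We call $\varphi$ \emph{exceptional} if $\bar c\varphi(cz)$ is one of these maps for some $c$ with $|c|=1$. A short computation shows that exceptional maps induce complex symmetric operators. The purpose of this paper is to prove the converse: in the following classes there are no other new examples.

\begin{definition}\label{def}
(a) A self-map $\varphi$ has \emph{power contact} if $\limsup_{z\to\zeta}|\varphi(z)|=1$ for only finitely many $\zeta\in\partial D$, and at each such point
\begin{equation}\label{pc}
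(1-\bar\zeta z)^{1-\theta}\varphi'(z)\ \text{ has a finite nonzero limit as } z\to\zeta
\end{equation}
for some $\theta=\theta_\zeta>0$. Nothing is assumed on the rest of the circle.

(b) A self-map $\varphi$ is \emph{piecewise smooth} if it is continuous on $\overline D$, has modulus one at only finitely many points, and is $C^\infty$ with $\varphi'\ne0$ up to $\partial D$, except at finitely many \emph{corners}. At a corner $\zeta$ we require \eqref{pc} with some $\theta>0$, $\theta\ne1$, and $\varphi''(z)=O(|z-\zeta|^{\theta-2})$.
\end{definition}

Piecewise smooth maps have power contact. They include the exceptional maps and all nonconstant linear fractional self-maps other than automorphisms. Write $\varphi_n$ for the $n$-th iterate of $\varphi$. Our first result is proved as Corollary \ref{corA}.

\begin{main1}
Suppose $\varphi$ has power contact and $\|\varphi_n\|_\infty=1$ for all $n$. Then $C_\varphi$ is complex symmetric on $H^2(D)$ if and only if $\varphi$ is exceptional.
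\end{main1}

The second, proved as Theorem \ref{thmB}, answers Question A for piecewise smooth symbols.

\begin{main2}
Suppose $\varphi$ is piecewise smooth. Then $C_\varphi$ is complex symmetric on $H^2(D)$ if and only if $\varphi$ is exceptional or is one of the linear fractional maps in Proposition \ref{lft}.
\end{main2}

In geometric terms, the Koenigs domain must be a disk, a strip centered at the origin, or the inside of a parabola with focus at the origin. We do not settle Question A for arbitrary symbols; what remains is described at the end of the paper.

The proofs rest on one observation. Complex symmetry forces the orthonormal polynomials for harmonic measure on the Koenigs domain to have a generating function of the form $F(w\sigma(z))$. We compare this with the growth that orthonormal polynomials must have outside the domain.

\section{Preliminary}

By Propositions \ref{nec} and \ref{lft}, we may restrict attention to univalent maps $\varphi$ with $\varphi(0)=0$ that are not rotations. Put $\lambda=\varphi'(0)$, so that $0<|\lambda|<1$. The Koenigs function $\sigma(z)=\sum_{k\ge1}\sigma_kz^k$ is the solution of $\sigma\circ\varphi=\lambda\sigma$. It is univalent and unique up to a constant factor \cite{CM}. Let
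$$\Omega=\sigma(D),\qquad \psi=\sigma^{-1},\qquad d(w)=\tfrac12\log\frac1{1-|\psi(w)|^2}.$$
Since $\sigma=\lambda^{-n}\sigma\circ\varphi_n$, the domain $\Omega$ is bounded if and only if $\|\varphi_n\|_\infty<1$ for some $n$.

We transfer $H^2(D)$ by $f\mapsto f\circ\psi$ to a space $\mathcal H$ of functions on $\Omega$, with orthonormal basis $(\psi^k)_{k\ge0}$. Then $C_\varphi$ becomes $Tf(w)=f(\lambda w)$. The reproducing kernel is $K_s=(1-\overline{\psi(s)}\psi)^{-1}$, and $\|K_s\|=e^{d(s)}$. For a polynomial $g$ we have $\|g\|^2=\int_{\partial\Omega}|g|^2d\omega$, where $\omega$ is harmonic measure at $0$.

Write $[s^n]f$ for the $n$-th Taylor coefficient of $f$ at $0$. This functional is represented by
$$f_n=\sum_{k\le n}\overline{[s^n]\psi^k}\;\psi^k .$$
The first lemma is a version of the criterion in \cite{NS}.

\begin{lemma}\label{basic}
Suppose $C_\varphi$ is complex symmetric. Then $\mathcal H$ has an orthonormal basis of polynomials $p_k$ with $\deg p_k=k$, and there is a power series $F(y)=\sum F_ny^n$ with $|F_0|=1$ and all $F_n\ne0$, such that
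\begin{align}
F(w\sigma(z))&=\sum_k p_k(w)z^k\quad\text{as formal series in }z,\label{gen}\\
[s^n]f_k&=F_n\overline{F_k}\,\langle w^n,w^k\rangle,\label{gram}\\
\psi&=\mathrm{const}\cdot\sum_k\overline{\sigma_k}\,p_k .\label{psi}
\end{align}
If $\Omega$ is unbounded, then $F$ is entire, and for $s,w\in\Omega$
\begin{equation}\label{bound}
\|F(s\,\cdot)\|=e^{d(s)},\qquad |F(sw)|\le e^{d(s)+d(w)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=JT^*J$. Since $T^*f_n=\bar\lambda^nf_n$, the function $Jf_n$ is an eigenvector of $T$ for $\lambda^n$. Hence $Jf_n=F_nw^n$ with $F_n\ne0$. Put $p_k=J\psi^k$. Applying $J$ to the definition of $f_n$ gives
$$F_nw^n=\sum_{k\le n}([s^n]\psi^k)\,p_k(w).$$
This shows that $p_k$ is a polynomial of degree $k$, and it is equivalent to \eqref{gen}. Formula \eqref{gram} is $\langle f_k,f_n\rangle=\langle Jf_n,Jf_k\rangle$. Formula \eqref{psi} follows by applying $J$ to $w=\sum\sigma_k\psi^k$, since $f_1$ is a multiple of $\psi$.

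By Cauchy's estimate $\|f_n\|\le C^n$. If $\Omega$ is unbounded, then $\|w^n\|^{1/n}\to\infty$. As $|F_n|=\|f_n\|/\|w^n\|$, the function $F$ is entire. For small $s$ we have $K_s=\sum\bar s^nf_n$, so $JK_s=F(s\,\cdot)$. This persists for all $s\in\Omega$ by analytic continuation, and \eqref{bound} follows.
\end{proof}

Next we check the examples. For the strip, the $p_k$ are rescaled Mittag-Leffler polynomials, a limiting case of the Meixner--Pollaczek family. Their orthogonality for harmonic measure goes back to Kaijser and Araaya; see \cite{Ar}.

\begin{proposition}\label{ex}
If $\varphi$ is exceptional, then $C_\varphi$ is complex symmetric.
\end{proposition}

\begin{proof}
Rotations act unitarily, so it suffices to treat $L_\lambda$ and $\Pi_\lambda$. For $L_\lambda$ we have $\psi=\tanh$ and $\Omega=\{|\Im w|<\pi/4\}$, and $d\omega=dx/(\pi\cosh2x)$ on each boundary line. The formula $\int e^{ux}dx/\cosh 2x=\pi/(2\cos(\pi u/4))$ gives, for $s,t\in\Omega$,
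$$\langle e^{4isw/\pi},e^{4itw/\pi}\rangle=\frac{\cosh(s+\bar t)}{\cosh(s-\bar t)}=2\langle K_t,K_s\rangle-1 .$$
Put $F(y)=1+(e^{4iy/\pi}-1)/\sqrt2$. Then $\langle F(s\,\cdot),F(t\,\cdot)\rangle=\langle K_t,K_s\rangle$, so $JK_s=F(s\,\cdot)$ defines a conjugate-linear isometry $J$.

Since $\langle JK_s,K_t\rangle=F(st)$, we have $\langle Jf,g\rangle=\langle Jg,f\rangle$ for all $f,g$. Hence $\langle J^2f,g\rangle=\langle Jg,Jf\rangle=\langle f,g\rangle$, and $J$ is a conjugation. Finally, $TJK_s=JK_{\lambda s}=JT^*K_s$.

The even functions reduce $T$ and are preserved by $J$. The unitary $f(z)\mapsto f(z^2)$ identifies $C_{\Pi_\lambda}$ with the restriction of $C_{L_\lambda}$ to the even functions.
\end{proof}

Let $\Omega_t=\{w\in\Omega:d(w)\le t\}$ and $r(t)=\max_{\Omega_t}|w|$. Power contact will be used only through the following two properties.

\smallskip
\noindent(R1) There is $\kappa>0$ such that $r(t)\asymp t^\kappa$ as $t\to\infty$.

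\noindent(R2) For each $\delta>0$ there is $\epsilon>0$ such that, for large $t$, every point of $\Omega_{(1+\epsilon)t}$ lies within distance $\delta r(t)$ of $\Omega_t$.

\begin{lemma}\label{reg}
Suppose $\varphi$ has power contact, $\Omega$ is unbounded, and $\sigma^n\in H^2(D)$ for all $n$. Then {\rm(R1)} and {\rm(R2)} hold.
\end{lemma}

\begin{proof}
Let $Z$ be the finite contact set. Iterates of $\varphi$ also have power contact. Passing to one, we may assume that $\varphi$ sends each point of $Z$ to a fixed point in $Z$. The function $\sigma=\lambda^{-1}\sigma\circ\varphi$ is bounded away from $Z$, so $Z\neq\emptyset$.

Near $\zeta\in Z$ use the coordinate $h=-\log(1-\bar\zeta z)$, which maps $D$ onto a convex subset of $\{|\Im h|<\pi/2\}$. By \eqref{pc}, in these coordinates $\varphi$ has the form $h\mapsto\theta h+O(1)$, and its derivative tends to $\theta$ as $\Re h\to\infty$.

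Let $\zeta$ be fixed. If $\theta\ge1$, an orbit starting at $h$ stays near $\zeta$ for at least $c\Re h$ steps. Since $|\sigma|$ is bounded below near $\zeta$, this gives $|\sigma(z)|\ge c|z-\zeta|^{-c}$, which contradicts $\sigma^n\in H^2(D)$ for large $n$. So $\theta<1$.

The $j$-th iterate is then $\theta^jh+O(1)$ until the orbit reaches a fixed band $h_0<\Re h<h_1$, with $h_0$ large. This takes $\log\Re h/\log(1/\theta)+O(1)$ steps. On the band, $\sigma$ is Lipschitz and $|\sigma|\asymp1$, because $\varphi'$ is bounded there and $\varphi$ maps the band into a compact subset of $D$. Hence $|\sigma|\asymp(\Re h)^{\kappa_\zeta}$ near $\zeta$ for some $\kappa_\zeta>0$. The same then holds near every point of $Z$. Since $\Re h\le 2d(\sigma(z))+O(1)$, with equality on the radius, (R1) holds with $\kappa=\max\kappa_\zeta$.

Now let $|h-h'|\le\epsilon\Re h$ and $\Re h\ge1/\epsilon$. When the two orbits reach real part about $1/\epsilon$, their distance is $O(1)$. It is then contracted by a fixed factor at each of the remaining steps, of which there are at least $c\log(1/\epsilon)$. The quotient of the two values of $\sigma$ does not change under iteration. It therefore tends to $1$ as $\epsilon\to0$, uniformly in $h$ and $h'$.

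Finally, let $w\in\Omega_{(1+\epsilon)t}$. If $|w|\le\delta r(t)$, compare $w$ with $0$. Otherwise $w$ corresponds to a point $h$ with $c_\delta t\le\Re h\le2(1+\epsilon)t+1$. Compare it with $h'=\min(\Re h,2t)$, which corresponds to a point of $\Omega_t$. This proves (R2).
\end{proof}

We also need some standard facts about subharmonic functions \cite{Ho,Ra}. A sequence $u_j$ of subharmonic functions on $\mathbb C$ that is locally bounded above, and bounded below at one point, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence $\limsup u_j=u$ almost everywhere, and Hartogs' lemma gives
$$\limsup u_j(y_j)\le u(y)\qquad\text{whenever }y_j\to y.$$
Also, a subharmonic function on $\mathbb C$ that is at most $M$ on a domain is at most $M$ on its closure, because connected sets are not thin.

\section{Unbounded Koenigs domains}

Throughout this section $C_\varphi$ is complex symmetric and $\Omega$ satisfies (R1) and (R2). We shall find the shape of $\Omega$ in a series of claims.

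Apply \eqref{bound} with $s$ on a small circle and with $w\in\Omega_t$, $|w|=r(t)$. By (R1),
\begin{equation}\label{order}
\log|F(y)|\le C(1+|y|^{1/\kappa}).
\end{equation}
Let $\Lambda_n(x)=\sum_{k\le n}|p_k(x)|^2$. Apply the Littlewood--Paley identity to \eqref{gen} on the disk $|z|^2<1-1/n$, and change variables to $\Omega$. We obtain
\begin{equation}\label{LP}
\Lambda_n(x)\le C+C|x|^2\sup_{d(w)\le\frac12\log n}(1+|w|)^4|F'(xw)|^2e^{-2d(w)} .
\end{equation}
In particular $\Lambda_n(x)\le n^{C}$ for $n\ge2$, locally uniformly in $x$.

We now take scaling limits, as in Azarin's theory of limit sets. Let $T_j\to\infty$, and let $R_j$ be complex numbers with $|R_j|=T_j^\kappa$. Along a subsequence,
$$u_j(y)=T_j^{-1}\log|F(R_jy)|\longrightarrow u(y)\quad\text{in }L^1_{\rm loc},$$
where $u$ is subharmonic, $u(0)=0$ and $u(y)\le C|y|^{1/\kappa}$. By (R1) and (R2) we may also assume that, for every $t\ge0$, the sets $\Omega_{tT_j}/R_j$ converge in the Hausdorff metric to a compact set $\mathcal K_t$. The family $\mathcal K_t$ is increasing and continuous in $t$, and $\mathcal K_0=\{0\}$. Put
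$$Q(w)=\min\{t:w\in\mathcal K_t\},\qquad U_t(x)=\max_{w\in\mathcal K_t}\big(u(xw)-Q(w)\big).$$
Then $U_t$ is upper semicontinuous, subharmonic and nonnegative. We refer to these objects together as a \emph{limit}.

\begin{claim}\label{c1}
For every limit and every $t>0$ the following hold.

{\rm(a)} $u(sw)\le Q(w)$ for $s\in\overline\Omega$ and $w\in\mathcal K_t$. Thus $U_t=0$ on $\overline\Omega$.

{\rm(b)} $(2T_j)^{-1}\log\Lambda_{n_j}\to U_t$ in $L^1_{\rm loc}$, where $n_j=\lfloor e^{2tT_j}\rfloor$.

{\rm(c)} Outside $\overline\Omega$, the function $U_t(x)$ is harmonic in $x$ and continuous in $t\geq0$.
\end{claim}

\begin{proof}
For $s\in\Omega$, part (a) follows by passing to the limit in \eqref{bound}. It then extends to $\overline\Omega$.

For (b), let $V$ be a subsequential limit. By \eqref{LP}, Cauchy's estimate for $F'$ and Hartogs' lemma, $V\le U_t$ almost everywhere.

Conversely, let $t'<t$ and $0\ne w\in\mathcal K_{t'}$. Choose $w_j\in\Omega_{t'T_j}$ with $w_j/R_j\to w$. By \eqref{gen},
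$$|F(xw_j)|\le e^{t'T_j}\Lambda_{n_j}(x)^{1/2}+\sum_{k>n_j}k^C|\psi(w_j)|^k .$$
The last sum tends to $0$, because $|\psi(w_j)|^k\le\exp(-ck^{1-t'/t})$ for $k>n_j$. Hence $u(\cdot\,w)-t'\le V$. Every $w\in\mathcal K_t$ is a limit of points $w'\in\mathcal K_{t'}$ with $t'\uparrow t$, and for $w\neq0$ we have $u(\cdot\,w')\to u(\cdot\,w)$ in $L^1_{\rm loc}$. So $U_t\le V$, and (b) follows. The same approximation shows that $U_{t'}\to U_t$ in $L^1_{\rm loc}$ as $t'\uparrow t$. Continuity from the right follows from the upper semicontinuity of $u$.

For (c) we use the division argument familiar from Fej\'er's theorem on zeros of orthogonal polynomials. Direct differentiation gives
$$\tfrac14\Delta\log\Lambda_n(x)=\Lambda_n(x)^{-1}\sup\{|g'(x)|^2:\deg g\le n,\ \|g\|\le1,\ g(x)=0\}.$$
For such $g$ and $x\notin\overline\Omega$, the polynomial $g(w)/(w-x)$ has norm at most $1/\dist(x,\Omega)$, and its value at $x$ is $g'(x)$. Hence
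$$0\le\Delta\log\Lambda_n(x)\le4\dist(x,\Omega)^{-2}.$$
By (b), $U_t$ is harmonic outside $\overline\Omega$. Continuity in $t$ therefore holds pointwise there.
\end{proof}

Call a component $E$ of $\mathbb C\setminus\overline\Omega$ \emph{active} if $U_1>0$ on $E$ for some limit. By (b), this depends on the sequence $T_j$ but not on the arguments of the $R_j$.

\begin{claim}\label{c2}
Every point $s_0\in\partial\Omega$ is a limit of points that lie in active components.
\end{claim}

\begin{proof}
Take $s_j\in\Omega$ with $s_j\to s_0$. Then $\sum_k|p_k(s_j)|^2=e^{2d(s_j)}\to\infty$. By \eqref{LP} there are $w_j\in\Omega$ with $w_j\to\infty$ and
$$|F'(s_jw_j)|\ge(1+|w_j|)^{-2}e^{d(w_j)}.$$
By \eqref{order} and (R1), $d(w_j)\asymp|w_j|^{1/\kappa}$. Form a limit with $T_j=d(w_j)$ and $w_j/R_j\to w\in\mathcal K_1$.

The subharmonic function $x\mapsto u(xw)-1$ is nonpositive on $\overline\Omega$, nonnegative at $s_0$, and equal to $-1$ at $0$. By the maximum principle it cannot be nonpositive on the union of $\Omega$ and a disk about $s_0$. So it is positive at points arbitrarily near $s_0$. These points lie outside $\overline\Omega$, and $U_1>0$ at each of them.
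\end{proof}

\begin{claim}\label{c3}
Let $E$ be active for a given limit. Then there are $a\ne0$ and $\rho=1/\gamma$, with $\Re\gamma\ge\kappa$, such that a branch of $ax^\rho$ maps $E$ conformally onto $\{\Re\zeta>1\}$. Moreover, there are $w_*\ne0$, $c_*>0$ and $\mu_i\to1$, with $\mu_i^\rho$ real and different from $1$, such that
\begin{gather}
u(xw_*)=Q(w_*)+c_*\big(\Re(ax^\rho)-1\big)\qquad(x\in E),\label{tract}\\
Q(\mu_iw_*)-Q(w_*)=c_*(\mu_i^\rho-1).\label{slope}
\end{gather}
\end{claim}

\begin{proof}
The domain $E$ is simply connected. Let $g$ map $D$ conformally onto $E$. The function $U_t\circ g$ is the Poisson integral of a positive measure $\nu_t$. Now $U_t$ is bounded on bounded sets and tends to $0$ at finite boundary points of $E$, and $g$ has finite radial limits almost everywhere. So $\nu_t$ is singular, and it is carried by the points at which $g$ has radial limit $\infty$.

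There is at most one such point. Two of them would give a Jordan curve through $\infty$, otherwise contained in $E$, with finite boundary points of $E$ on both sides. This curve would disconnect $\Omega$. Hence
$$U_t=c(t)\Re G\quad\text{on }E,$$
where $G$ is a fixed conformal map of $E$ onto the right half-plane and $G^{-1}(\zeta)\to\infty$ as $\zeta\to+\infty$. The function $c(t)$ is continuous, with $c(0)=0<c(1)$.

Fix $x_0\in E$. Given $c\in(0,c(1)]$, choose $t$ with $c(t)=c$, and let $w=w(c)$ attain the maximum that defines $U_t(x_0)$. The subharmonic function $u(\cdot\,w)-Q(w)$ lies below $U_t$ and touches it at $x_0$. Therefore
\begin{equation}\label{touch}
u(xw)=Q(w)+c\Re G(x)\qquad(x\in E).
\end{equation}
The points $w(c)$ are nonzero, distinct and uncountably many. So there are $c_i\ne c_*$ such that $\mu_i=w(c_i)/w(c_*)\to1$. Put $w_*=w(c_*)$ and $\Theta(x)=xG'(x)$. Comparing the identities \eqref{touch} for $c_i$ and $c_*$ gives, near $x_0$,
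$$\Theta(\mu_ix)=(c_i/c_*)\Theta(x).$$
Thus $x\Theta'/\Theta$ takes the same value at all the points $\mu_ix_0$, so it is a constant $\rho$. We have $\mu_i^\rho=c_i/c_*\ne1$. Hence $\rho\ne0$ and $G=ax^\rho-b$ for some constants $a,b$.

Since $G^{-1}(+\infty)=\infty$, we have $\Re\gamma>0$. Since $0\notin\overline E$, we have $\Re b>0$. Normalizing $G$, we may take $b=1$. Now \eqref{tract} is \eqref{touch}, and \eqref{slope} follows by comparing the constant terms in \eqref{touch}. Finally, the bound $U_1(x)\le C|x|^{1/\kappa}$ along the curve $ax^\rho>1$ gives $\Re\gamma\ge\kappa$.
\end{proof}

\begin{claim}\label{c4}
There are an integer $m\ge1$ and a number $\rho=1/\gamma$ with $\Re\rho=m/2$ such that the following holds after $\sigma$ is multiplied by a constant. In terms of $v=w^\rho$, the complement of $\overline\Omega$ is the union of the sets
$$E_j=\{j\pi<\arg v<(j+1)\pi,\ |\Im v|>\delta_j\},\qquad j\in\mathbb Z,$$
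where $\delta_j=q^j\delta_0>0$ and $q=e^{-2\pi\Im\rho/m}$. Here $E_{j+m}=E_j$. In particular, $\Omega$ is invariant under rotation by $2\pi/m$.
\end{claim}

\begin{proof}
In the coordinate $\log w$, an active component lies in a straight strip with direction $\gamma$, and fills that strip asymptotically as $|w|\to\infty$. The vertical cross-section of the strip has length $\pi/\Re\rho\ge\pi\Re\gamma\ge\pi\kappa$. So there are only finitely many active components, say $m$.

The components and their translates by $2\pi i\mathbb Z$ are disjoint. Hence the strips are parallel and do not overlap, and the complement of the closures of the components is connected. By Claim \ref{c2}, this complement is $\Omega$.

Recall that $d(w)\le C\int|dw|/\dist(w,\partial\Omega)$ along any path in $\Omega$ from $0$ to $w$. A gap between two strips would give $d(w)=O(\log|w|)$ along a spiral, contrary to (R1). So the strips tile the plane. Next, for each component, $\Omega$ contains the region $0<\Re(aw^\rho)<1$. Along its central curve $d(w)=O(|w^\rho|)$, so (R1) gives $\Re\gamma\le\kappa$. Thus the exponents $\gamma$ all have the same direction and the same real part, and they are equal. The tiling gives $\Re\rho=m/2$.

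This proves the stated description of $\Omega$, except that so far we only know that $\delta_j=q^j\eta_j$ for some positive $m$-periodic sequence $\eta_j$. We must show that $\eta_j$ is constant.

Around the ray $\arg v=k\pi$, the domain contains a half-strip of width $W_k=\delta_{k-1}+\delta_k$. Here $\psi$ has no zeros, and $|\psi|=1$ on the two long sides. By repeated reflection, $\psi$ extends to the half-plane $\Re((-1)^kv)>0$ in the form
\begin{equation}\label{chan}
\psi=\Psi_k\big(e^{-(-1)^k\pi v/W_k}\big),
\end{equation}
where $\Psi_k$ is analytic and zero-free in $D$ and $|\Psi_k(0)|=1$. Also $\Psi_k'(0)\ne0$, because $|\Psi_k|<1$ on a half-disk. So $d\ge\pi|v|/(2W_k)-C$ in the half-strip, with equality up to a bounded error on the ray. If we choose $R_j=T_j^\gamma$, then every limit set $\mathcal K_t$ lies on the curves $\arg v=k\pi$, and
$$Q=\frac{\pi|v|}{2W_k}\quad\text{on }\arg v=k\pi .$$

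Fix $i$, and take a limit for which $E_i$ is active. The point $w_*$ of Claim \ref{c3} lies on some curve $\arg v=k\pi$. Along this curve $Q(\mu w_*)=\mu^\rho Q(w_*)$, so \eqref{slope} gives $c_*=Q(w_*)$. By \eqref{tract},
$$u(y)=\frac{\pi|\Im y^\rho|}{2W_k\delta_i}$$
whenever $(i+k)\pi<\arg y^\rho<(i+k+1)\pi$ and $|\Im y^\rho|$ is large.

For any $j$, apply Claim \ref{c1}(a) with $s\in\partial E_j$ and with $w$ far out on the curve $\arg v=l\pi$, where $l=i+k-j$. The result is $\delta_jW_l\le\delta_iW_k$, that is,
$$\eta_j(q^{-1}\eta_{l-1}+\eta_l)\le\eta_i(q^{-1}\eta_{k-1}+\eta_k).$$
Suppose $\eta_i$ is minimal. Taking $j$ with $\eta_j$ maximal shows that $\eta_{k-1}$ and $\eta_k$ are both maximal. Taking $j=k$, so that $l=i$, then shows that $\eta_{i-1}$ is minimal. By induction, $\eta_j$ is constant.
\end{proof}

The domains that remain are excluded by comparing lower-order terms in \eqref{gram}.

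\begin{claim}\label{c5}
Either $\rho=1$ or $\rho=1/2$.
\end{claim}

\begin{proof}
Normalize $\sigma$ so that $W_0=\pi$, and put $A=2i\delta_{-1}$ and $B=-2i\delta_0$. Fix $k\equiv1\pmod m$, and let $n\to\infty$ with $n\equiv1\pmod m$. Write $N=n\gamma$ and $\xi=k\bar\gamma$.

\emph{The right side of \eqref{gram}.} We have $d\omega=d\psi/(2\pi i\psi)$. Also $\bar v=v+B$ on $\partial E_0$, and $\bar v=v+A$ on $\partial E_{-1}$. Deform the boundary curves, inside $\Omega$, onto the curves $\arg v\in\pi\mathbb Z$. By rotational symmetry,
$$\langle w^n,w^k\rangle=\frac m{2\pi i}\int_0^\infty v^{N}\big[(v+A)^\xi-(v+B)^\xi\big]\,\frac{d\log\psi}{dv}\,dv .$$
By \eqref{chan}, the last factor is analytic for $\Re v>0$ and equals $ce^{-v}+O(e^{-2v})$ as $\Re v\to\infty$, with $c\ne0$. Rotate the path to the ray $\arg v=\arg\gamma$. On this ray the integral of $|v^Ne^{-v}|$ is comparable to $|\Gamma(N+1)|$, and the term $O(e^{-2v})$ contributes an exponentially smaller amount.

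Expanding the bracket in powers of $1/v$ gives
$$\langle w^n,w^k\rangle=c_k\Gamma(N+\xi)\,\mathcal G_k,\qquad c_k\ne0,$$
where $\mathcal G_k$ has a complete asymptotic expansion in integer powers of $1/N$:
\begin{equation}\label{G}
\mathcal G_k\sim1+\frac{(\xi-1)(A+B)}{2(N+\xi-1)}+\frac{(\xi-1)(\xi-2)(A^2+AB+B^2)}{6(N+\xi-1)(N+\xi-2)}+\cdots .
\end{equation}

\emph{The left side of \eqref{gram}.} In the sector $0<\arg v<\pi$, use \eqref{chan} for $k=0,1$ and reflect across the line $\Im v=\delta_0$. This continues $\psi$ to the whole sector except the slit $i[2\delta_0,\infty)$. So $\psi$ is analytic in the plane minus $m$ slits. These start at $s_1=(2i\delta_0)^\gamma$ and its rotations, and they leave the circle $|s|=|s_1|$ transversally because $\Re\gamma>0$.

Write $\psi(w)=\psi_1w(1+\alpha w^m+\cdots)$ near $0$. Near $s_1$ put
$$\varepsilon=1-(s/s_1)^\rho,\qquad \tau=\bar s_1\varepsilon^{\bar\gamma}.$$
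The reflection formula gives $1/\psi(s)=\bar\psi_1\tau(1+\bar\alpha\tau^m+\cdots)$. From the definition of $f_k$ we then get a convergent expansion
$$f_k=\tau^{-k}\big(1-\min(k,m)\,\bar\alpha\,\tau^m+\cdots\big),$$
in which the bracket is a power series in $\tau^m$.

We extract coefficients with Hankel contours around the slits, as in \cite{FO}. The substitution $s=s_1(1-\varepsilon)^\gamma$ shows that a term $\varepsilon^{-y}$ contributes
$$\gamma s_1^{-n}\,\frac{\Gamma(N+y)}{\Gamma(y)\Gamma(N+1)},$$
up to an error that is exponentially small compared with $|s_1|^{-n}$. The $m$ slits contribute equally. Thus
$$[s^n]f_k=c_k's_1^{-n}\,\frac{\Gamma(N+\xi)}{\Gamma(N+1)}\,\mathcal F_k,\qquad c_k'\ne0,$$
where
\begin{equation}\label{H}
\mathcal F_k\sim1+\sum_{j\ge1}h_{kj}\frac{\Gamma(N+\xi-jm\bar\gamma)}{\Gamma(N+\xi)},\qquad
h_{k1}=-\min(k,m)\,\bar\alpha\bar s_1^m\frac{\Gamma(\xi)}{\Gamma(\xi-m\bar\gamma)} .
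\end{equation}

\emph{Comparison.} By \eqref{gram}, $\mathcal F_k/\mathcal G_k$ is a function of $n$ times a function of $k$. It tends to $1$ as $n\to\infty$ for each $k$, so it does not depend on $k$.

Suppose $\rho$ is not real. Then the exponents in the powers $N^{-l-jm\bar\gamma}$, with $l,j\ge0$, are all distinct. By \eqref{G} and \eqref{H}, the coefficient of $N^{-1}$ in $\mathcal F_k/\mathcal G_k$ is $-(\xi-1)(A+B)/2$. It is independent of $k$ only if $A+B=0$. This means $q=1$, which contradicts $\Im\rho\ne0$.

So $\rho=m/2$, $A=-B=i\pi$ and $\xi=2k/m$. The coefficient of $N^{-2}$ in $\mathcal F_k/\mathcal G_k$ is now
$$(\xi-1)(\xi-2)\Big(\frac{\pi^2}6-\min(k,m)\,\bar\alpha\bar s_1^m\Big).$$
Comparing $k=m+1$ with $k=2m+1$ shows that $m\bar\alpha\bar s_1^m=\pi^2/6$ and that this coefficient vanishes. For $k=1$ we then obtain
$$\Big(\frac2m-1\Big)\Big(\frac2m-2\Big)\Big(1-\frac1m\Big)=0 .$$
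Hence $m=1$ or $m=2$.
\end{proof}

\begin{theorem}\label{thmA}
If $C_\varphi$ is complex symmetric and the Koenigs domain satisfies {\rm(R1)} and {\rm(R2)}, then $\varphi$ is exceptional.
\end{theorem}

\begin{proof}
By Claims \ref{c4} and \ref{c5}, we may normalize $\sigma$ so that $\Omega$ is $\{|\Im w|<\pi/4\}$ or $\{|\Im\sqrt w|<\pi/4\}$. After a rotation of $D$, $\sigma(z)$ is $\artanh z$ or $\artanh^2\sqrt z$. The inclusion $\lambda\Omega\subset\Omega$ forces $\lambda$ to be real in the first case and positive in the second. So $\varphi$ is $L_\lambda$ or $\Pi_{\sqrt\lambda}$.
\end{proof}

This yields Main Result A.

\begin{corollary}\label{corA}
Suppose $\varphi$ has power contact and $\|\varphi_n\|_\infty=1$ for all $n$. Then $C_\varphi$ is complex symmetric if and only if $\varphi$ is exceptional.
\end{corollary}

\begin{proof}
Sufficiency is Proposition \ref{ex}. Conversely, suppose $C_\varphi$ is complex symmetric. The map $\varphi$ is neither constant nor an automorphism. It has a fixed point in $D$ by \cite{BN}, so it cannot be of degree one, since its iterates would then converge uniformly to that point. By Proposition \ref{nec}, $\varphi$ is univalent and $\varphi(0)=0$. The domain $\Omega$ is unbounded, and $\sigma^n\in H^2(D)$ for all $n$ by Lemma \ref{basic}. Now apply Lemma \ref{reg} and Theorem \ref{thmA}.
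\end{proof}

\section{Bounded Koenigs domains}

In this section $C_\varphi$ is complex symmetric and $\Omega$ is bounded. Let $\Omega^*$ be the component of $\hat{\mathbb C}\setminus\overline\Omega$ that contains $\infty$. Let $\Phi$ map $\Omega^*$ conformally onto $\{|\zeta|>1\}$ with $\Phi(\infty)=\infty$, and let $\omega^*$ be harmonic measure at $\infty$.

\subsection{An inversion symmetry}
The first result needs no boundary regularity.

\begin{proposition}\label{inv}
There is $b\ne0$ such that $w\mapsto b/w$ maps $\Omega$ onto $\Omega^*$. Moreover, $\partial\Omega=\partial\Omega^*$.
\end{proposition}

\begin{proof}
Let $R$ be the logarithmic capacity of $\overline\Omega$. By \eqref{gen}, the leading coefficient of $p_n$ is $F_n\sigma_1^n$. Comparison with Chebyshev polynomials shows that the radius of convergence of $F$ is at most $|\sigma_1|R$.

We have $|p_n|\le e^t$ on $\Omega_t$. Apply the Bernstein--Walsh inequality and let $t\to\infty$. This gives $\limsup|p_n|^{1/n}\le|\Phi|$, locally uniformly in $\Omega^*\setminus\{\infty\}$. So the series \eqref{gen} converges for $w$ in the region $V_z$ enclosed by the curve $|\Phi|=1/|z|$. Hence $F$ extends analytically to $\sigma(z)V_z$.

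For small $z$ these regions are convex, and as $z\to0$ they tend to the disk of radius $|\sigma_1|R$. This is therefore the disk of convergence of $F$. Let $b$ be a singular point of $F$ on its boundary. Then $b\notin\sigma(z)V_z$ for small $z$, that is,
$$|z\,\Phi(b/\sigma(z))|\ge1 .$$
Equality holds at $z=0$, so this analytic function is a unimodular constant $c$. Thus $b/\sigma(z)=\Phi^{-1}(c/z)$ throughout $D$, which proves the first assertion. Finally, the involution $b/w$ maps $\partial\Omega$ onto its subset $\partial\Omega^*$, so the two sets coincide.
\end{proof}

We may therefore take $\Phi(w)=1/\psi(b/w)$.

From now on $\varphi$ is piecewise smooth. Since $\sigma=\lambda^{-n}\sigma\circ\varphi_n$ with $\|\varphi_n\|_\infty<1$, the function $\sigma$ is continuous on $\overline D$. It is injective there. Otherwise the image of a chord would be a closed curve in $\overline\Omega$ that surrounds a point of $\partial\Omega$, contrary to $\partial\Omega=\partial\Omega^*$. So $\partial\Omega$ is a Jordan curve.

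\subsection{Symbols with corners}

\begin{proposition}\label{corner}
The map $\varphi$ has no corners.
\end{proposition}

\begin{proof}
Suppose it has one. By the chain rule, $\sigma$ is smooth with $\sigma'\ne0$ except at finitely many points. At each of these, $\sigma$ satisfies the two estimates in Definition \ref{def}(b) with some exponent $\beta>0$, and $\partial\Omega$ has interior angle $\beta\pi$. At the last corner on an orbit of $\varphi$ we have $\beta\ne1$.

By Proposition \ref{inv}, the exponents $\beta$ and $2-\beta$ occur together. Let $\beta<1$ be the smallest exponent, and let $x_0\in\partial\Omega$ have interior angle $(2-\beta)\pi$. Put
$$\nu=\frac{\beta}{2(2-\beta)}<\frac12 .$$
Near $x_0$ we have $|\psi'|\asymp|w-x_0|^{1/(2-\beta)-1}$ and $|\Phi'|\asymp|w-x_0|^{1/\beta-1}$.

We claim that every polynomial $g$ with $\deg g\le n$ and $\|g\|\le1$ satisfies
\begin{equation}\label{markov}
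|g'|\le Cn^{\beta+\nu}
\end{equation}
on a fixed segment of the interior bisector that ends at $x_0$. Let $x_i$ run over the other singular points of $\partial\Omega$, and for large $M$ put
$$S_0=\big(1-\Phi(x_0)/\Phi\big)^{\nu-1/2}\prod_i\big(1-\Phi(x_i)/\Phi\big)^M .$$
Then $|S_0|^2d\omega^*\le C\,d\omega$. So $gS_0\Phi^{-n}$ has bounded norm in the Hardy space of $\Omega^*$. Near $x_0$ we obtain
$$|g|\le C|\Phi|^n|\Phi-\Phi(x_0)|^{1/2-\nu}(|\Phi|-1)^{-1/2}\ \text{ in }\Omega^*,\qquad |g|\le(1-|\psi|)^{-1/2}\ \text{ in }\Omega .$$

On the circle $|x-x_0|=n^{-\beta}$, both bounds give $|g|\le Cn^\nu\vartheta^{-1/2}$, where $\vartheta=n^\beta\dist(x,\partial\Omega)$. The mean of $|\log\vartheta|$ over this circle is bounded independently of $n$. By subharmonicity of $\log|g|$, we have $|g|\le Cn^\nu$ for $|x-x_0|\le n^{-\beta}/2$. Cauchy's estimate gives \eqref{markov} for $|x-x_0|\le n^{-\beta}/4$. Farther along the bisector, \eqref{markov} follows from the bound in $\Omega$ and Cauchy's estimate.

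Now $\int|\sigma''(re^{it})|^2dt\le C(1-r)^{2\beta-3}$, so
$$\sum_{n/2<k\le n}|\sigma_k|^2\le Cn^{-1-2\beta}.$$
Split the series \eqref{psi} into dyadic blocks and apply \eqref{markov} to each. On the bisector,
$$|\psi'|\le C\sum_{n=2^l}n^{\nu-1/2}<\infty .$$
This is impossible, since $|\psi'|\to\infty$ at $x_0$.
\end{proof}

\subsection{Smooth symbols}

\begin{proposition}\label{smooth}
The domain $\Omega$ is a disk.
\end{proposition}

\begin{proof}
By Proposition \ref{corner}, $\sigma$ and $\Phi$ are smooth up to the boundary, with nonvanishing derivatives. Let $S$ be the Szeg\H o function. It is analytic and zero-free in $\Omega^*$, smooth up to the boundary, and satisfies $|S|^2d\omega^*=d\omega$. Multiply $p_n$ by a unimodular constant to obtain $P_n$ with
$$P_nS=(1-\epsilon_n)\Phi^n+\sum_{i\ge1}c_{n,i}\Phi^{n-i},\qquad0\le\epsilon_n<1 .$$
Both $(P_nS)$ and $(\Phi^l)$ are orthonormal in $L^2(\omega^*)$. Hence $\mathcal R_n=P_nS-\Phi^n$ satisfies $\|\mathcal R_n\|^2=2\epsilon_n$ and $\langle\mathcal R_n,\mathcal R_{n-i}\rangle=-c_{n,i}$ for $1\le i\le n$. Put $\epsilon_n^*=\sup_{l\ge n}\epsilon_l$. Then
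\begin{equation}\label{cs}
|c_{n,i}|\le2\epsilon^*_{n-i}.
\end{equation}

We recall the classical argument (compare \cite[Chapter XVI]{Sz}) that
\begin{equation}\label{fast}
\epsilon_n=O(n^{-M})\quad\text{for every }M.
\end{equation}
Let $g_n$ be the polynomial part of $\Phi^n/S$ at $\infty$, and let $\Sigma=\Phi^{-1}$. At the point $\Sigma(z)$, the difference $g_n-\Phi^n/S$ equals
$$\frac1{2\pi i}\int_{|\zeta|=1}\frac{\zeta^n}{S(\Sigma(\zeta))}\,\frac{\Sigma'(\zeta)\,d\zeta}{\Sigma(\zeta)-\Sigma(z)} .$$
The kernel is $1/(\zeta-z)$ plus a smooth function, so the integral is $O(n^{-M})$, uniformly up to $|z|=1$. Since $1/(1-\epsilon_n)\le\|g_n\|$, \eqref{fast} follows.

If $\sigma$ is linear there is nothing to prove. Otherwise let $j\ge1$ be the least index with $\sigma_{j+1}\ne0$. Then $\Phi(w)=cw(1+\alpha w^{-j}+\cdots)$. We compute the ratio of the coefficients of $w^{n-j}$ and $w^n$ in $p_n$ in two ways. By \eqref{gen} it equals
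$$(n-j)\,\frac{\sigma_{j+1}}{\sigma_1^{j+1}}\,\frac{F_{n-j}}{F_n}.$$
By the expansion of $P_nS$ and \eqref{cs}, it equals $n\alpha+\alpha'+O(\epsilon^*_{n-j})$, with $\alpha'$ independent of $n$. The leading coefficients give $|F_n\sigma_1^n|=(1-\epsilon_n)|c|^n/|S(\infty)|$. Hence, for some constant $A>0$,
$$|n\alpha+\alpha'|=A(n-j)\,\frac{1-\epsilon_{n-j}}{1-\epsilon_n}+O(\epsilon^*_{n-j}).$$

By \eqref{fast}, the polynomials $|n\alpha+\alpha'|^2$ and $A^2(n-j)^2$ coincide. It follows that $|\epsilon_n-\epsilon_{n+j}|\le C\epsilon_n^*/n$ for large $n$, and so
$$\epsilon^*_{n+j}\ge(1-C/n)\,\epsilon_n^* .$$
Thus $\epsilon_n^*$ either vanishes eventually or decays no faster than a power of $n$. By \eqref{fast} it vanishes eventually.

So $P_nS=\Phi^n$ for large $n$, and $P_{n+1}^k=P_n^{k-1}P_{n+k}$ for all $k\ge1$. This forces $P_n$ to divide $P_{n+1}$. Hence $\Phi=P_{n+1}/P_n$ is a polynomial of degree one, and $\Omega$ is a disk.
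\end{proof}

We can now prove Main Result B.

\begin{theorem}\label{thmB}
Suppose $\varphi$ is piecewise smooth. Then $C_\varphi$ is complex symmetric if and only if $\varphi$ is exceptional or is one of the linear fractional maps in Proposition \ref{lft}.
\end{theorem}

\begin{proof}
Sufficiency follows from Propositions \ref{lft} and \ref{ex}. Conversely, let $C_\varphi$ be complex symmetric. By Proposition \ref{lft} we may assume that $\varphi$ is not linear fractional. By Proposition \ref{nec}, $\varphi$ is univalent and fixes $0$.

If $\Omega$ were bounded, it would be a disk by Proposition \ref{smooth}. Then $\sigma$, and hence $\varphi$, would be linear fractional. So $\Omega$ is unbounded, and $\varphi$ is exceptional by Corollary \ref{corA}.
\end{proof}

By Theorem \ref{thmA} and the results of this section, any further example must have a Koenigs domain of one of two kinds. Either it is unbounded and violates (R1) or (R2), or it is bounded, has a boundary that is not a smooth Jordan curve, and is exchanged with its exterior by an inversion $b/w$. We have not excluded these cases.

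\begin{open}
Is every symbol of a complex symmetric composition operator on $H^2(D)$ constant, linear fractional or exceptional?
\end{open}

\begin{thebibliography}{99}

\bibitem{Ar} T. K. Araaya, The Meixner--Pollaczek polynomials and a system of orthogonal polynomials in a strip, J. Comput. Appl. Math. 170 (2004) 241--254.

\bibitem{BN} P. S. Bourdon, S. W. Noor, Complex symmetry of invertible composition operators, J. Math. Anal. Appl. 429 (2015) 105--110.

\bibitem{CM} C. C. Cowen, B. D. MacCluer, Composition Operators on Spaces of Analytic Functions, CRC Press, Boca Raton, 1995.

\bibitem{FO} P. Flajolet, A. Odlyzko, Singularity analysis of generating functions, SIAM J. Discrete Math. 3 (1990) 216--240.

\bibitem{GZ} Y.-X. Gao, Z.-H. Zhou, Complex symmetric composition operators induced by linear fractional maps, arXiv:1608.01288.

\bibitem{GH} S. R. Garcia, C. Hammond, Which weighted composition operators are complex symmetric?, Oper. Theory Adv. Appl. 236 (2014) 171--179.

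\bibitem{GP} S. R. Garcia, M. Putinar, Complex symmetric operators and applications, Trans. Amer. Math. Soc. 358 (2006) 1285--1315.

\bibitem{Ho} L. H\"ormander, Notions of Convexity, Birkh\"auser, Boston, 1994.

\bibitem{NST} S. K. Narayan, D. Sievewright, D. Thompson, Complex symmetric composition operators on $H^2$, J. Math. Anal. Appl. 443 (2016) 625--630.

\bibitem{NSTj} S. K. Narayan, D. Sievewright, M. Tjani, Complex symmetric composition operators on weighted Hardy spaces, Proc. Amer. Math. Soc. 148 (2020) 2117--2127.

\bibitem{NS} S. W. Noor, O. R. Severiano, Interplay between complex symmetry and Koenigs eigenfunctions, arXiv:2009.06748.

\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, Cambridge, 1995.

\bibitem{Sz} G. Szeg\H o, Orthogonal Polynomials, 4th ed., American Mathematical Society, Providence, 1975.

\end{thebibliography}
\end{document}
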